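\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\roman*)$,wide,labelindent=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bX}{\mathbf X}
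\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\muin}{\mu_{\rm in}}
\newcommand{\mufin}{\mu_{\rm fin}}
\newcommand{\cvx}{\le_{\rm cvx}}

\title{A short proof of convergence for mean field Schr\"odinger problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Hern\'andez and Tangpi on mean field Schr\"odinger problems states that, for a quadratic interaction potential and a terminal constraint in convex order, the $N$-particle value converges to the mean field value. We give an elementary proof, which also yields the rate $N^{-1/2}$. Feasible trajectories are carried from one problem to the other by taking independent copies and by conditioning on the noise of one particle. No penalization, duality or forward-backward equation is needed. We also show that their extension of the theorem to general costs and control sets is false as stated. We prove it under two further hypotheses, neither of which can be dropped.
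\end{abstract}

\tableofcontents
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

\section{Introduction}

Schr\"odinger \cite{Sch} asked how a large cloud of independent Brownian particles most probably travelled, once its distribution has been observed at times $0$ and $T$. Large deviations turn this into an entropy minimization, and the entropy can be written as the energy of a controlled drift; see F\"ollmer \cite{Fol} and the survey of L\'eonard \cite{Leo}. Backhoff, Conforti, Gentil and L\'eonard \cite{BCGL} extended the question to particles interacting through a potential $\Psi$, and obtained the \emph{mean field Schr\"odinger problem}. Hern\'andez and Tangpi \cite{HT} asked whether this problem is the limit of its $N$-particle versions. Their main theorem gives a positive answer when $\Psi(x)=\|x\|^2/2$ and the terminal constraint is relaxed to an inequality in convex order. Our purpose is to give a short proof of that theorem.

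The setting is as follows. Fix $T>0$ and $\muin,\mufin\in\Pc_2(\R^m)$. A probability space $(\Omega,\Fc,\PP)$ carries independent $d$-dimensional Brownian motions $(W^i)_{i\ge1}$, a $\sigma$-field $\Fc_0$ independent of them, and i.i.d.\ $\Fc_0$-measurable variables $(X_0^i)_{i\ge1}$ with law $\muin$. The completed filtration generated by $\Fc_0$ and $W^1,\dots,W^N$ is denoted by $\F^N$. We put $W:=W^1$ and let $X_0$ be any $\Fc_0$-measurable variable with law $\muin$. The relation $\mu\cvx\nu$ means that $\int\varphi\diff\mu\le\int\varphi\diff\nu$ for all convex $\varphi:\R^m\to\R$. With $d=m$, the two values to be compared are
\begin{align*}
\Vc_c&:=\inf\bigg\{\E\int_0^T f_1(t,\alpha_t)\diff t:\ \mathrm dX_t=\big(\alpha_t-X_t+\E[X_t]\big)\diff t+\mathrm dW_t,\ \Lc(X_T)\cvx\mufin\bigg\},\\
\Vc_c^N&:=\inf\bigg\{\frac1N\sum_{i=1}^N\E\int_0^T f_1(t,\alpha^i_t)\diff t:\ \mathrm dX^i_t=\big(\alpha^i_t-X^i_t+\bar X_t\big)\diff t+\mathrm dW^i_t,\ \Lc(X^i_T)\cvx\mufin\ \forall i\bigg\}.
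\end{align*}
Here $\bar X:=\frac1N\sum_{j}X^j$. The controls are square integrable, and progressive for $\F^1$ and $\F^N$ respectively.

\paragraph*{Main result for the at most quadratic cost.}

\begin{theorem}\label{thm:main}
Let $f_1:[0,T]\times\R^m\to\R$ be Borel and convex in its second argument, with $\kappa\|a\|^2\le f_1(t,a)\le\ell(1+\|a\|^2)$ for some $\kappa,\ell>0$. If $\Vc_c<\infty$, then there is $C>0$ such that
\[
|\Vc_c^N-\Vc_c|\le\frac{C}{\sqrt N}\qquad\text{for all }N\ge1.
\]
\end{theorem}

This contains \cite[Theorem 1.2]{HT}. There $f_1$ has quadratic growth, is nonnegative, vanishes at $a=0$ and is uniformly strongly convex, and these properties imply our bounds. We do not need differentiability or strong convexity, and the finiteness of $\Vc_c^N$ becomes a conclusion.

The argument of \cite{HT} penalizes the constraint and dualizes the penalty. It then constructs optimizers, describes them by the stochastic maximum principle, and compares the resulting forward-backward systems. We keep the constraint satisfied throughout, by means of two observations.
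\begin{enumerate}
\item Independent copies of a feasible mean field trajectory form a feasible $N$-particle trajectory.
\item Given a feasible $N$-particle trajectory, pick a particle at random and take the conditional expectation of its path given its initial position and Brownian motion. By Jensen's inequality, the result is a feasible mean field trajectory.
\end{enumerate}
In both cases the interaction term is off by $O(N^{-1/2})$ in $\mathbb L^2$. We let the control absorb this error, which changes the cost by the same order.

In \cite[Theorem 4.4]{HT}, convergence is asserted for a wider class of problems, with an additional cost $f_2(t,x,\mu)$ and controls in a closed convex set $A$. \emph{That statement is false as it stands.} A nonconvex $f_2$ can make the particle problem strictly cheaper in the limit, and a control constraint can make it strictly more expensive. Section \ref{sec:counter} gives an example of each. Theorem \ref{thm:general} proves the statement when the additional cost is displacement convex and $A$ is invariant in the directions in which the interaction acts. It also gives propagation of chaos for nearly optimal particle systems. The results of \cite{HT} on existence and characterization of bridges under an exact terminal constraint are a separate matter, and we neither use nor revisit them.

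Our tools have precedents. The closest is the work of Seguret, Alasseur, Bonnans, De Paola, Oudjane and Trovato \cite[Section 2]{Seg}. They condition each control on the agent's own noise and apply Jensen's inequality, in convex problems where agents are coupled through the cost. Averaging over labels is used for convex teams by Sanjari and Y\"uksel \cite{SY}. Estimate \eqref{eq:hajek} below is the classical variance bound for the projection of H\'ajek \cite{Haj}. Independent copies are the usual route to upper bounds, see Lacker \cite{Lac}, and the device of keeping the trajectories while correcting the controls appears in Fornasier, Lisini, Orrieri and Savar\'e \cite{FLOS}. What we add is the observation that these operations respect the convex order constraint exactly, even when the dynamics are coupled.

For convex problems without a terminal constraint, Jackson and Lacker \cite{JL} obtain sharp rates by comparison with distributed controls. Recently, Hern\'andez and Tangpi \cite{HT2} proved a particle approximation for the entropic problem with exact marginals, in a formulation that allows the flow of laws to be randomized. Their proof uses duality and Sobolev estimates on Schr\"odinger potentials, under further structural assumptions. They also observe that without randomization the value need not be convex in the terminal law. This is the mechanism behind our first counterexample.

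\paragraph*{Organization of the paper.}
Section \ref{sec:problem} states the general problem and defines the conditioning operator. Section \ref{sec:approx} contains the proofs; a reader interested only in Theorem \ref{thm:main} may take $f_2=0$ and skip Section \ref{sec:general}. Section \ref{sec:counter} presents the counterexamples. The Appendix compares our assumptions with those of \cite{HT}.

\paragraph*{Notation.}
We write $\Lc(Z)$ for the law of $Z$, $\langle\mu\rangle$ for the mean of $\mu$, and $\Wc_2$ for the Wasserstein distance on the set $\Pc_2(\R^m)$ of laws with finite second moment. For $\mathbf x=(x^1,\dots,x^N)$ we put $\bar x:=\frac1N\sum_ix^i$ and $L^N(\mathbf x):=\frac1N\sum_i\delta_{x^i}$. For a process $u$ and a vector of processes $\mathbf u=(u^1,\dots,u^N)$,
\[
\|u\|_2^2:=\E\int_0^T\|u_t\|^2\diff t,\qquad\|\mathbf u\|_2^2:=\frac1N\sum_{i=1}^N\|u^i\|_2^2.
\]
The symbol $\E$ denotes expectation on whichever space its argument is defined. Constants $C$ may change from line to line and never depend on $N$ or on the controls.

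\section{Problem statement and conditioning}\label{sec:problem}

Let $A\subseteq\R^m$ be closed and convex with $0\in A$, and let $\sigma\in\R^{m\times d}$. A mean field control is a square integrable, $A$-valued, $\F^1$-progressive process $\alpha$. An $N$-particle control is a vector $\ba=(\alpha^1,\dots,\alpha^N)$ of square integrable, $A$-valued, $\F^N$-progressive processes. Their states $X$ and $\bX=(X^1,\dots,X^N)$ solve
\begin{align}
X_t&=X_0+\int_0^t\big(\alpha_u+b(u,X_u,\Lc(X_u))\big)\diff u+\sigma W_t,\label{eq:mf}\\
X^i_t&=X^i_0+\int_0^t\big(\alpha^i_u+b(u,X^i_u,L^N(\bX_u))\big)\diff u+\sigma W^i_t.\label{eq:np}
\end{align}
A control is \emph{feasible} if $\Lc(X_T)\cvx\mufin$, respectively if $\Lc(X_T^i)\cvx\mufin$ for all $i\le N$. The running cost is $f(t,x,a,\mu)=f_1(t,a)+f_2(t,x,\mu)$. With $U(t,\mu):=\int f_2(t,x,\mu)\,\mu(\mathrm dx)$, set
\begin{align*}
J_1(\alpha)&:=\E\int_0^Tf_1(t,\alpha_t)\diff t,& J_2(X)&:=\int_0^TU(t,\Lc(X_t))\diff t,\\
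J_1^N(\ba)&:=\frac1N\sum_{i=1}^NJ_1(\alpha^i),& J_2^N(\bX)&:=\E\int_0^TU(t,L^N(\bX_t))\diff t.
\end{align*}
The values $V_c$ and $V_c^N$ are the infima, over feasible controls, of $J(\alpha):=J_1(\alpha)+J_2(X)$ and $J^N(\ba):=J_1^N(\ba)+J_2^N(\bX)$.

\begin{assumption}\label{ass:data}
All the data are Borel, and there are $\kappa,\ell>0$ such that:
\begin{enumerate}
\item $b(t,x,\mu)=b_0(t)+B(t)x+D(t)\langle\mu\rangle$, where $b_0$, $B$ and $D$ are bounded;
\item $f_1(t,\cdot)$ is continuous and convex on $A$, and $\kappa\|a\|^2\le f_1(t,a)\le\ell(1+\|a\|^2)$ there;
\item $-\ell\le U(t,\mu)\le\ell\big(1+\int\|x\|^2\mu(\mathrm dx)\big)$, and $U(t,\cdot)$ has an $L$-derivative $G(t,x,\mu)=\partial_\mu U(t,\mu)(x)$ which is $\ell$-Lipschitz in $(x,\mu)\in\R^m\times(\Pc_2(\R^m),\Wc_2)$, with $\|G(t,0,\delta_0)\|\le\ell$.
\end{enumerate}
\end{assumption}

Assumption \ref{ass:data} follows from the hypotheses of \cite[Theorem 4.4]{HT}. In particular, those hypotheses force $b$ to be affine; see Lemma \ref{lem:compare}. The two conditions that we add are the following.

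\begin{assumption}\label{ass:extra}
For every $t\in[0,T]$:
\begin{enumerate}
\item $U(t,\cdot)$ is displacement convex, meaning that for all square integrable $\zeta,\zeta'$ on a common probability space,
\begin{equation}\label{eq:tangent}
U(t,\Lc(\zeta'))\ge U(t,\Lc(\zeta))+\E\big[G(t,\zeta,\Lc(\zeta))\cdot(\zeta'-\zeta)\big];
\end{equation}
\item $A+D(t)\R^m\subseteq A$.
\end{enumerate}
\end{assumption}

Condition $(ii)$ is automatic if $A=\R^m$ or if $b$ does not depend on $\mu$. We extend $f_1(t,\cdot)$ by $+\infty$ outside $A$, so that it is convex and lower semicontinuous on $\R^m$.

We now define the conditioning. The variables $\omega^i:=(X_0^i,W^i)$ are i.i.d.\ in $S:=\R^m\times C([0,T],\R^d)$. Equip $S$ with their common law $\Q$, and with the completed filtration of the canonical pair $(\xi,w)$. Let $\HH$ be the Hilbert space of square integrable, progressive, $\R^m$-valued processes on $S$. For $\beta\in\HH$, let $X^\beta$ be the solution of \eqref{eq:mf} on $S$, with $(\xi,w,\beta)$ in place of $(X_0,W,\alpha)$. Define $J(\beta)$ as above, and put
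\[
\Kc:=\big\{\beta\in\HH:\ \beta\text{ is $A$-valued and }\Lc(X^\beta_T)\cvx\mufin\big\}.
\]
For a vector $\bZ=(Z^1,\dots,Z^N)$ of square integrable variables on $\Omega$, define
\[
\Pi\bZ(s):=\frac1N\sum_{i=1}^N\E[Z^i\mid\omega^i=s],\qquad s\in S,
\]
and write $\Pi Z:=\Pi(Z,\dots,Z)$ for a single variable $Z$. The tower property and Jensen's inequality give
\begin{align}
\E[h\cdot\Pi\bZ]&=\frac1N\sum_{i=1}^N\E[h(\omega^i)\cdot Z^i],\label{eq:tower}\\
\E[\varphi(\Pi\bZ)]&\le\frac1N\sum_{i=1}^N\E[\varphi(Z^i)],\label{eq:jensen}
\end{align}
for all $h\in\mathbb L^2(\Q)$ and all lower semicontinuous convex $\varphi:\R^m\to(-\infty,\infty]$.

We apply $\Pi$ to processes at each time. The increments of $W^i$ after $t$ are independent of $\Fc_t^N$, so for $\Fc^N_t$-measurable $Z$ the variable $\E[Z\mid\omega^i]$ depends only on $(X_0^i,W^i_{\cdot\wedge t})$. Hence $\Pi$ sends adapted step processes to adapted step processes. It is an $\mathbb L^2$-contraction by \eqref{eq:jensen}. By density, it maps square integrable $\F^N$-progressive processes into $\HH$ and commutes with integration in time.

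\section{Finite particle approximation}\label{sec:approx}

Assumptions \ref{ass:data} and \ref{ass:extra} are in force in this section. The corrected form of \cite[Theorem 4.4]{HT} is part $(i)$ of the next result.

\begin{theorem}\label{thm:general}
Suppose that $V_c<\infty$.
\begin{enumerate}
\item Every $V_c^N$ is finite, and $\lim_{N\to\infty}V_c^N=V_c$.
\item If $f_1(t,\cdot)$ is strongly convex uniformly in $t$, then $J$ has a unique minimizer $\hat\beta$ in $\Kc$. Moreover, any feasible controls $\ba^N$ with $J^N(\ba^N)-V_c^N\to0$, and their states $\bX^N$, satisfy
\[
\frac1N\sum_{i=1}^N\E\bigg[\int_0^T\|\alpha^{i,N}_t-\hat\beta_t(\omega^i)\|^2\diff t+\sup_{t\le T}\|X^{i,N}_t-X^{\hat\beta}_t(\omega^i)\|^2\bigg]\longrightarrow0.
\]
\end{enumerate}
\end{theorem}

\subsection{Preparatory lemmas}

We use two elementary bounds. First, by Gronwall's inequality,
\begin{equation}\label{eq:gronwall}
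\|X^\beta\|_2\le C(1+\|\beta\|_2),\qquad\|\bX\|_2\le C(1+\|\ba\|_2).
\end{equation}
Second, let $\alpha$ be an $A$-valued process, and let $e$ be a process with $e_t\in D(t)\R^m$. Then $\alpha+\sqrt Ne$ is $A$-valued, and $\alpha+e=(1-N^{-1/2})\alpha+N^{-1/2}(\alpha+\sqrt Ne)$. Since $f_1$ is convex and $0\le f_1(t,a)\le\ell(1+\|a\|^2)$ on $A$,
\begin{equation}\label{eq:perturb}
J_1(\alpha+e)\le J_1(\alpha)+\frac{\ell}{\sqrt N}\big(T+2\|\alpha\|_2^2+2N\|e\|_2^2\big).
\end{equation}

The first lemma says that a mean field controller gains nothing from the extra randomness in $\Fc_0$.

\begin{lemma}\label{lem:reduce}
$V_c=\inf_{\beta\in\Kc}J(\beta)$.
\end{lemma}
\begin{proof}
Each $\beta\in\Kc$ gives a feasible control $\beta(X_0,W)$ with the same cost. Conversely, let $\alpha$ be feasible with state $X$, and put $\beta(s):=\E[\alpha\mid(X_0,W)=s]$. As for $\Pi$, we have $\beta\in\HH$. Conditioning the linear equation \eqref{eq:mf} shows that $X^\beta_t(X_0,W)=\E[X_t\mid X_0,W]$. By Jensen's inequality, $\beta\in\Kc$ and $J_1(\beta)\le J_1(\alpha)$. Finally, take $\zeta=\E[X_t\mid X_0,W]$ and $\zeta'=X_t$ in \eqref{eq:tangent}. The last term vanishes, so $J_2(X^\beta)\le J_2(X)$.
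\end{proof}

The next two lemmas are the two observations of the introduction.

\begin{lemma}[Copying]\label{lem:copy}
Let $\beta\in\Kc$ and $Y:=X^\beta$. Then $\bY^N:=(Y(\omega^1),\dots,Y(\omega^N))$ is the state of a feasible $N$-particle control $\ba$ with
\[
J_1^N(\ba)\le J_1(\beta)+\frac{C}{\sqrt N}\big(1+\|\beta\|_2^2\big).
\]
\end{lemma}
\begin{proof}
Put $e_t:=D(t)\big(\E[Y_t]-\frac1N\sum_jY_t(\omega^j)\big)$ and $\alpha^i:=\beta(\omega^i)+e$. These controls are $A$-valued, and $\bY^N$ solves \eqref{eq:np}. Each $Y_T(\omega^i)$ has the law of $Y_T$, so $\ba$ is feasible. By independence, $N\|e\|_2^2\le C\|Y\|_2^2$. Now apply \eqref{eq:perturb} and \eqref{eq:gronwall}.
\end{proof}

\begin{lemma}[Conditioning]\label{lem:cond}
Let $\ba$ be a feasible $N$-particle control with state $\bX$. Then $\Pi\bX=X^\beta$ for some $\beta\in\Kc$ with
\[
\|\beta-\Pi\ba\|_2\le\frac C{\sqrt N}\big(1+\|\ba\|_2\big),\qquad J_1(\beta)\le J_1^N(\ba)+\frac{C}{\sqrt N}\big(1+\|\ba\|_2^2\big).
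\]
\end{lemma}
\begin{proof}
Put $Y:=\Pi\bX$ and $h_t:=\Pi\bar X_t-\E[\bar X_t]$. Then $\E[h_t]=0$ and $\E[Y_t]=\E[\bar X_t]$. Applying $\Pi$ to \eqref{eq:np} gives
\[
Y_t=\xi+\int_0^t\big(\Pi\ba_u+D(u)h_u+b_0(u)+B(u)Y_u+D(u)\E[Y_u]\big)\diff u+\sigma w_t.
\]
Thus $Y=X^\beta$ with $\beta:=\Pi\ba+Dh$. By \eqref{eq:jensen}, we have $\Lc(Y_T)\cvx\mufin$, $\|\Pi\ba\|_2\le\|\ba\|_2$ and $J_1(\Pi\ba)\le J_1^N(\ba)<\infty$. In particular $\Pi\ba$ is $A$-valued, and so $\beta\in\Kc$.

The variables $h_t(\omega^i)$ are i.i.d.\ and centered. By \eqref{eq:tower} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:hajek}
\E\|h_t\|^2=\E[h_t\cdot\Pi\bar X_t]=\E\bigg[\frac1N\sum_{i=1}^Nh_t(\omega^i)\cdot\bar X_t\bigg]\le\bigg(\frac{\E\|h_t\|^2}{N}\bigg)^{1/2}\big(\E\|\bar X_t\|^2\big)^{1/2}.
\end{equation}
Hence $N\|h\|_2^2\le\|\bX\|_2^2$. The two bounds follow from \eqref{eq:gronwall} and \eqref{eq:perturb}.
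\end{proof}

\subsection{The general case: Proof of Theorem \ref{thm:general}}\label{sec:general}

To treat $f_2$ we use the law of large numbers in the following form \cite[Section 5.1.2]{CD}. If $\mu^N$ is the empirical measure of $N$ independent samples from $\mu\in\Pc_2(\R^m)$, then $\E[\Wc_2^2(\mu^N,\mu)]\to0$.

\textbf{Step 1: upper bound.} Let $\beta\in\Kc$, and let $Y$ and $\bY^N$ be as in Lemma \ref{lem:copy}. Then
\[
\rho_N^2:=\int_0^T\E\big[\Wc_2^2\big(L^N(\bY^N_t),\Lc(Y_t)\big)\big]\diff t\longrightarrow0,
\]
because the integrand tends to zero and is at most $4\E\|Y_t\|^2$. The linear growth of $G$, and \eqref{eq:tangent} for an optimal coupling, give
\[
|U(t,\mu)-U(t,\nu)|\le C\big(1+\Wc_2(\mu,\delta_0)+\Wc_2(\nu,\delta_0)\big)\Wc_2(\mu,\nu).
\]
Therefore
\begin{equation}\label{eq:lln}
|J_2^N(\bY^N)-J_2(Y)|\le C(1+\|Y\|_2)\rho_N\longrightarrow0.
\end{equation}
By Lemma \ref{lem:copy}, $V_c^N$ is finite and $\limsup_NV_c^N\le J(\beta)$. Lemma \ref{lem:reduce} then gives $\limsup_NV_c^N\le V_c$.

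\textbf{Step 2: lower bound.} Let $\ba^N$ be feasible controls, with states $\bX^N$, such that $J^N(\ba^N)-V_c^N\to0$. Let $\beta^N\in\Kc$ be given by Lemma \ref{lem:cond}. Since $\kappa\|\ba^N\|_2^2\le J^N(\ba^N)+\ell T$, Step 1 shows that $\|\ba^N\|_2$ is bounded, and hence so are $\|\bX^N\|_2$ and $\|\beta^N\|_2$. We work along any subsequence for which $\beta^N$ converges weakly in $\HH$, and call the limit $\beta$.

The map $\gamma\mapsto(X^\gamma,X^\gamma_T)$ is affine and continuous from $\HH$ to $\HH\times\mathbb L^2(\Q)$. By Fatou's lemma, the convex set $\Kc$ is closed and the convex functional $J_1$ is lower semicontinuous. By convexity, both properties also hold for the weak topology. Consequently $\beta\in\Kc$, the processes $\Pi\bX^N=X^{\beta^N}$ converge weakly to $Y:=X^\beta$, and
\begin{equation}\label{eq:low1}
\liminf_NJ_1^N(\ba^N)\ge\liminf_NJ_1(\beta^N)\ge J_1(\beta).
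\end{equation}
Define $\bY^N$ and $\rho_N$ from this $Y$. Inequality \eqref{eq:tangent}, used on $\{1,\dots,N\}$ with the uniform law, gives pathwise
\[
U(t,L^N(\bX_t^N))\ge U(t,L^N(\bY_t^N))+\frac1N\sum_{i=1}^NG\big(t,Y_t(\omega^i),L^N(\bY^N_t)\big)\cdot\big(X_t^{i,N}-Y_t(\omega^i)\big).
\]
Replace $L^N(\bY^N_t)$ by $\Lc(Y_t)$ inside $G$ and integrate. By the Lipschitz property of $G$ and \eqref{eq:tower},
\[
J_2^N(\bX^N)\ge J_2^N(\bY^N)+\E\int_0^TG(t,Y_t,\Lc(Y_t))\cdot(\Pi\bX_t^N-Y_t)\diff t-\ell\rho_N\|\bX^N-\bY^N\|_2.
\]
The integral tends to zero by weak convergence, and the last term tends to zero because $\rho_N\to0$. With \eqref{eq:lln}, we obtain
\begin{equation}\label{eq:low2}
\liminf_NJ_2^N(\bX^N)\ge J_2(Y).
\end{equation}
Adding \eqref{eq:low1} and \eqref{eq:low2} yields $\liminf_NV_c^N\ge J(\beta)\ge V_c$ along the subsequence. Every subsequence contains one of this kind, so together with Step 1 this proves $(i)$. It also shows that every weak limit point of $(\beta^N)$ minimizes $J$ on $\Kc$.

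\textbf{Step 3: propagation of chaos.} Under the hypothesis of $(ii)$, $J$ is strictly convex on $\Kc$, so its minimizer $\hat\beta$ is unique. Hence the whole sequence $\beta^N$ converges weakly to $\hat\beta$, and so does $\Pi\ba^N$ by Lemma \ref{lem:cond}. Since $J^N(\ba^N)\to J(\hat\beta)$, the bounds \eqref{eq:low1} and \eqref{eq:low2} force $J_1^N(\ba^N)\to J_1(\hat\beta)$.

Choose $\varepsilon\in(0,\kappa]$ such that $f_1(t,a)-\varepsilon\|a\|^2$ is convex in $a$ for all $t$. By \eqref{eq:jensen} and weak lower semicontinuity,
\[
\liminf_N\big(J_1^N(\ba^N)-\varepsilon\|\ba^N\|_2^2\big)\ge J_1(\hat\beta)-\varepsilon\|\hat\beta\|_2^2.
\]
Thus $\limsup_N\|\ba^N\|_2\le\|\hat\beta\|_2$, and \eqref{eq:tower} gives
\[
\frac1N\sum_{i=1}^N\|\alpha^{i,N}-\hat\beta(\omega^i)\|_2^2=\|\ba^N\|_2^2-2\,\E\int_0^T\hat\beta_t\cdot\Pi\ba_t^N\diff t+\|\hat\beta\|_2^2\longrightarrow0.
\]
By the proof of Lemma \ref{lem:copy}, the processes $X^{\hat\beta}(\omega^i)$ solve \eqref{eq:np} with controls $\hat\beta(\omega^i)+e$, where $\|e\|_2\to0$. The convergence of the states follows from Gronwall's inequality.\qed

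\subsection{The at most quadratic cost case: Proof of Theorem \ref{thm:main}}

Take $A=\R^m$, $b_0=0$, $D=-B=\sigma=I_m$ and $f_2=0$. Then Assumptions \ref{ass:data} and \ref{ass:extra} hold, and $V_c=\Vc_c$, $V_c^N=\Vc_c^N$. We have $\kappa\|\beta\|_2^2\le J_1(\beta)$ and $\kappa\|\ba\|_2^2\le J_1^N(\ba)$. Taking infima in Lemmas \ref{lem:copy} and \ref{lem:cond}, and using Lemma \ref{lem:reduce}, we get
\[
\Vc_c^N\le\Vc_c+\frac C{\sqrt N}(1+\Vc_c),\qquad\Vc_c\le\Vc_c^N+\frac C{\sqrt N}(1+\Vc_c^N).
\]
The first inequality bounds $\Vc_c^N$ uniformly in $N$, and the theorem follows.\qed

\section{Two counterexamples}\label{sec:counter}

Both examples below satisfy all the hypotheses of \cite[Theorem 4.4]{HT}, which are recalled in the Appendix. Each satisfies one part of Assumption \ref{ass:extra} and violates the other, so neither part can be removed from Theorem \ref{thm:general}.

\subsection{A cost that is not displacement convex}

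The particles can use a common coin toss to move left or right together. In the mean field problem the law is deterministic, and this option is not available.

\begin{proposition}\label{prop:cost}
Let $m=d=1$, $T=\pi$, $A=\R$, $\sigma=1$, $b=0$ and $f(t,x,a,\mu)=a^2/2+\cos\langle\mu\rangle$. Let $\muin:=\frac12(\delta_{-1}+\delta_1)$ and $\mufin:=\Lc((1+\pi)X_0+W_\pi)$. Then every $V_c^N$ is finite, and
\[
\limsup_{N\to\infty}V_c^N\le\frac\pi2<\pi=V_c.
\]
\end{proposition}
\begin{proof}
Let $\zeta$ be centered and $\Fc_0$-measurable with $|\zeta|\le1+\pi$. For convex $\varphi$, the function $z\mapsto\E[\varphi(z+W_\pi)]$ lies below its chord on $[-1-\pi,1+\pi]$. Hence $\Lc(\zeta+W_\pi^i)\cvx\mufin$.

In particular, the mean field control $\alpha=0$ is feasible, with cost $\pi$. For any feasible $\alpha$, the function $\gamma_t:=\E[X_t]$ satisfies $\dot\gamma_t=\E[\alpha_t]$. It vanishes at $0$, and also at $\pi$ because laws in convex order have equal means. By Jensen's inequality and $\cos x\ge1-x^2/2$,
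\[
J(\alpha)\ge\pi+\frac12\int_0^\pi(\dot\gamma_t^2-\gamma_t^2)\diff t\ge\pi,
\]
where the last step is Wirtinger's inequality. So $V_c=\pi$.

For $N$ particles, take $\alpha^i_t:=X_0^1$ for all $i$ and $t$. This control is feasible, by the first paragraph with $\zeta=X_0^i+\pi X_0^1$. As $N\to\infty$ we have $\bar X_t\to tX_0^1$ in $\mathbb L^2$, so its cost tends to $\pi/2+\int_0^\pi\cos t\diff t=\pi/2$.
\end{proof}

\subsection{A control set that is not invariant}

Here the constraints leave the particles no way to absorb a small fluctuation of their empirical mean.

\begin{proposition}\label{prop:set}
Let $m=4$, $d=1$, $T=1$, $A=\R\times[0,\infty)^2\times\R$, $\sigma=(0,0,0,1)^\top$, $f=\|a\|^2/2$ and
\[
b(t,x,\mu)=\big(0,\ x_1,\ x_1-2\langle\mu\rangle_1,\ 0\big).
\]
Let $\muin$ be the law of $(0,-\eta,0,0)$ with $\eta$ uniform on $\{0,1\}$, and let $\mufin$ be the law of $(0,0,0,W_1)$. Then every $V_c^N$ is finite, and
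\[
V_c\le\frac{13}{56}<\frac{25}{104}\le\liminf_{N\to\infty}V_c^N.
\]
\end{proposition}
\begin{proof}
Write $X_0=(0,-\eta,0,0)$ and $X_0^i=(0,-\eta^i,0,0)$. Under the mean field control
\[
\alpha_t:=\tfrac1{14}\big((6-12t)\eta,\ 13\eta,\ 1-\eta,\ 0\big),
\]
the first coordinate of $X_t$ is $6t(1-t)\eta/14$, whose time integral is $\eta/14$. Hence $X_T=(0,0,0,W_1)$. The cost is $(12+169+1)/(4\cdot196)=13/56$.

For $N$ particles, $\alpha^i:=(0,\eta^i,0,0)$ is feasible, so $V_c^N\le1/4$. Now let $\alpha^i=(p^i,q^i,r^i,v^i)$ be any feasible control, and let $z^i$ be the time integral of the first coordinate of $X^i$. Testing the convex order with $|x_1|+|x_2|+|x_3|$ shows that the first three coordinates of $X_T^i$ vanish. Thus $\int_0^1p^i_t\diff t=0$ and
\begin{equation}\label{eq:z}
z^i=\int_0^1\big(\tfrac12-t\big)p_t^i\diff t,\qquad\eta^i-z^i=\int_0^1q^i_t\diff t\ge0,\qquad2\bar z-z^i=\int_0^1r^i_t\diff t\ge0.
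\end{equation}
Averaging the last inequality gives $\bar z\ge0$. The two inequalities together give $z^i\le2\bar z\eta^i$, and so $\bar z\le2\bar z\bar\eta$. On the event $E_N:=\{\bar\eta<1/2\}$ this forces $\bar z=0$. There the $z^i$ are nonpositive with average zero, so they all vanish.

By \eqref{eq:z} and the Cauchy--Schwarz inequality,
\[
\frac12\int_0^1\|\alpha_t^i\|^2\diff t\ge6(z^i)^2+\frac12(\eta^i-z^i)^2.
\]
The right side is always at least $6\eta^i/13$, and it equals $\eta^i/2$ on $E_N$. Since $\bar\eta\to1/2$ in $\mathbb L^1$ and $\PP(E_N)\to1/2$, we conclude that $\liminf_NV_c^N\ge\frac14\big(\frac6{13}+\frac12\big)=\frac{25}{104}$.
\end{proof}

\begin{remark}
The examples point to two steps in the proof of {\rm\cite[Theorem 4.4]{HT}}. Its lower bound relies on the exchange of an infimum and a supremum in {\rm\cite[Lemma 4.7]{HT}}, which fails in Proposition \ref{prop:cost}. Indeed, the constant controls $\pm1$ each cost $\pi/2$, and the average of their terminal laws is dominated by $\mufin$, so the dual value is at most $\pi/2$. Its upper bound neglects a small violation of the terminal constraint uniformly in the penalty parameter. Proposition \ref{prop:set} shows that such a violation can be costly to repair.
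\end{remark}

\appendix
\section{Appendix}

Besides finiteness of the values, the hypotheses of \cite[Theorem 4.4]{HT} are \cite[Assumptions 2.4 and 2.5]{HT}. They require Borel data, $\sigma\ne0$ and, uniformly in $t$, the following.
\begin{enumerate}[label=$(\alph*)$]
\item The drift $b$ is continuously differentiable, Lipschitz and of linear growth in $(x,\mu)$, for the $1$-Wasserstein distance.
\item The cost $f=f_1+f_2$ has quadratic growth. The function $f_1$ is nonnegative, continuously differentiable, coercive and strongly convex in $a$, with $f_1(t,0)=0$. The function $f_2$ is bounded below and has Lipschitz derivatives in $(x,\mu)$.
\item With $H_2(t,x,y,\mu):=f_2(t,x,\mu)+b(t,x,\mu)\cdot y$, and with $\mu$ the first marginal of $\nu$, the function
\[
F(t,x,y,\nu):=\partial_xH_2(t,x,y,\mu)+\int\partial_\mu H_2(t,\tilde x,\tilde y,\mu)(x)\,\nu(\mathrm d\tilde x,\mathrm d\tilde y)
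\]
is Lipschitz and of linear growth in $(x,y,\nu)$.
\end{enumerate}
In both examples of Section \ref{sec:counter}, $(a)$ and $(b)$ are immediate. Condition $(c)$ holds because $F=-\sin\langle\mu\rangle$ in the first example, while in the second $F$ is linear in $y$ and in the mean of $\nu$.

\begin{lemma}\label{lem:compare}
Conditions $(a)$--$(c)$ imply Assumption \ref{ass:data}.
\end{lemma}
\begin{proof}
The function $f_1(t,\cdot)$ is uniformly strongly convex and attains its minimum $0$ at the origin, so $f_1(t,a)\ge\kappa\|a\|^2$ for some $\kappa>0$. The upper bounds on $f_1$ and $U$ follow from $f_1(t,a)=f(t,0,a,\delta_0)-f(t,0,0,\delta_0)$ and $f_2(t,x,\mu)=f(t,x,0,\mu)$. The lower bound on $U$ is that on $f_2$. By the chain rule \cite[Section 5.2.2]{CD}, the $L$-derivative of $U$ is $G(t,x,\mu)=F(t,x,0,\mu\otimes\delta_0)$, which has the required bounds by $(c)$.

It remains to show that $b$ is affine. For $y,z\in\R^m$ and $r>0$,
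\[
\frac{F(t,x,ry,\mu\otimes\delta_{rz})-G(t,x,\mu)}{r}=\partial_xb(t,x,\mu)^\top y+\int\partial_\mu b(t,\tilde x,\mu)(x)^\top z\,\mu(\mathrm d\tilde x).
\]
The left side is $C/r$-Lipschitz in $(x,\mu)$. Letting $r\to\infty$ shows that the right side does not depend on $(x,\mu)$. The choice $z=0$ gives $b(t,x,\mu)=B(t)x+b(t,0,\mu)$. The choice $y=0$ then shows that $\mu\mapsto b(t,0,\mu)$ has a constant $L$-derivative $D(t)$, so $b(t,0,\mu)=b(t,0,\delta_0)+D(t)\langle\mu\rangle$. The coefficients are bounded by $(a)$.
\end{proof}

\end{document}
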